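\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Irr}{Irr}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\W}{\mathcal W}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\tV}{\widetilde V}

\title{Classical freeness, second jets, and minimal series $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Vertex algebras, classical freeness, arc spaces, $C_2$-algebras, $W$-algebras, minimal models, admissible levels, Slodowy slices}

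\begin{document}

\begin{abstract}
Van Ekeren and Heluani proved that a Virasoro minimal model is classically free only when it is a boundary minimal model. We prove this for the minimal series of the principal $W$-algebras of types A, B, C, and D in every rank. In the exceptional types it holds with finitely many exceptions, and exceptions do occur. In particular, no parafermion algebra of $\mathfrak{sl}_2$ at an integer level $N\ge2$ is classically free. The proof uses an inequality that classical freeness imposes on the first two levels of the simple modules of a rational vertex operator algebra with commutative Zhu algebra. The inequality comes from the second jets of the $C_2$-algebra, but it can be tested without knowing that algebra. For the $(p,q)$ minimal model of $\mathfrak{sl}_N$ with $p,q>N$ it fails by exactly $\binom{p-3}{N-2}\binom{q-3}{N-2}$. At the same levels, the simple affine vertex algebra and all its Drinfeld--Sokolov reductions also fail to be classically free.
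\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A vertex algebra has two standard commutative approximations. Zhu's $C_2$-algebra \cite{Zhu} keeps the relations among the generating fields modulo derivatives, and the associated graded algebra of Li's filtration \cite{Li05} keeps the derivatives as well. The vertex algebra is called classically free when every relation in the second follows from relations in the first by differentiation. For the Virasoro minimal models this happens exactly on the boundary of the series \cite{EH}. We ask which minimal models of higher rank can be classically free.

Write $R_V=V/C_2(V)$ for the $C_2$-algebra of a vertex operator algebra $V$, and $J_\infty R_V$ for its arc algebra. Then $V$ is \emph{classically free} if the canonical surjection
\begin{equation}\label{eq:canonical}
J_\infty R_V\longrightarrow\gr^FV
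\end{equation}
is injective. Let $\g$ be a complex simple Lie algebra with Coxeter number $h$, dual Coxeter number $h^\vee$, and lacing number $\nu\in\{1,2,3\}$. For integers $p,q$ with
\begin{equation}\label{eq:pq}
p\ge h^\vee,\qquad q\ge h,\qquad \gcd(q,\nu p)=1,
\end{equation}
let $\W_\g(p,q)$ be the simple principal $W$-algebra at level $k=-h^\vee+p/q$. These algebras are rational \cite{A15}, and they form the \emph{minimal series} \cite{FKW}. The nondegenerate admissible levels whose denominator is divisible by $\nu>1$ give nothing new, since Feigin--Frenkel duality turns them into levels of the form \eqref{eq:pq} for the Langlands dual algebra \cite{AFO}. We call $\W_\g(p,q)$ a \emph{boundary} model if $p=h^\vee$ or $q=h$.

\begin{theorem}[Theorems~\ref{thm:obstruction} and~\ref{thm:classical}]\label{thm:A}
Let $\g$ be of type A, B, C, or D, of any rank. If $p>h^\vee$ and $q>h$, then $\W_\g(p,q)$ is not classically free.
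\end{theorem}

This covers the parafermion algebras $K(\mathfrak{sl}_2,N)\cong\W_{\mathfrak{sl}_N}(N+1,N+2)$ for all $N\ge2$ \cite{ALY}. In types A and D it also covers the unitary discrete series, that is, the commutants of $L_{m+1}(\g)$ in $L_m(\g)\otimes L_1(\g)$ for integers $m\ge1$, which are the algebras $\W_\g(h+m,h+m+1)$ \cite{ACL}.

\begin{theorem}[Theorems~\ref{thm:obstruction} and~\ref{thm:exceptional}]\label{thm:B}
Let $\g$ be of exceptional type. Then $\W_\g(p,q)$ is classically free for only finitely many pairs with $p>h^\vee$ and $q>h$.
\end{theorem}

Exceptions cannot be excluded here: $\W_{G_2}(5,7)$ is the Lee--Yang model, which is classically free (Remark~\ref{rem:G2}).

Both theorems follow from one numerical obstruction. For a rational vertex operator algebra $V$, let $\Irr V$ be the finite set of its simple modules $M=\bigoplus_{j\ge0}M(j)$, graded so that $M(0)\ne0$. Define the \emph{defect}
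\begin{equation}\label{eq:defect}
\delta(V)=\sum_{M\in\Irr V}\Big(\dim M(1)+\dim\Sym^2M(1)-\dim M(2)\Big).
\end{equation}

\begin{theorem}[Theorem~\ref{thm:obstruction}]\label{thm:C}
Let $V$ be a rational vertex operator algebra of CFT type with $\dim M(0)=1$ for all $M\in\Irr V$. If $V$ is classically free, then $\delta(V)\le0$.
\end{theorem}

In the classical types the defect is zero on the boundary and positive everywhere else. In type A it has a closed form,
\begin{equation}\label{eq:typeA}
\delta\big(\W_{\mathfrak{sl}_N}(p,q)\big)=\binom{p-3}{N-2}\binom{q-3}{N-2},\qquad p,q>N.
\end{equation}
The failure of classical freeness then spreads to algebras that are not rational. Let $H_f$ denote quantum Drinfeld--Sokolov reduction at a nilpotent element $f\in\g$.

\begin{theorem}[Proposition~\ref{prop:slices}]\label{thm:D}
Let $\g$ be of classical type and $k=-h^\vee+p/q$, where $p>h^\vee$, $q>h$, and $\gcd(q,\nu p)=1$. Then the simple affine vertex algebra $L_k(\g)$ is not classically free, and neither is $H_f(L_k(\g))$ for any nilpotent $f$.
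\end{theorem}

Classical freeness was introduced by van Ekeren and Heluani in their work on chiral homology \cite{EH}. They proved Theorem~\ref{thm:A} for $\mathfrak{sl}_2$, together with its converse, which rests on the arc space interpretation of the Rogers--Ramanujan--Gordon identities \cite{BMS}. The kernel of \eqref{eq:canonical} for the Ising model was found in \cite{AEH}, and Virasoro modules were treated in \cite{Salazar}. Positive results for affine vertex algebras include \cite{EH,LS,Kanade,AD1}. The lack of general methods for deciding the question is pointed out in \cite{CLS}. A direct comparison of the two sides of \eqref{eq:canonical} needs the equations of $R_V$. For a Virasoro minimal model $R_V$ is a truncated polynomial ring in one variable, but in higher rank it is much more complicated. Arakawa and Dai recently made such a comparison by computer for one reduction of $L_{-9/4}(\mathfrak{sl}_3)$, and deduced the failure of classical freeness at a family of boundary levels \cite{AD2}.

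The closest precedent for our method is the theorem of Song and Zeng \cite{SZ} that, for a classically free $V$, the algebra $R_V$ is the associated graded of Zhu's algebra. It shows that nontrivial holomorphic vertex operator algebras are not classically free. It does not detect the Virasoro examples, where the two algebras have the same dimension. We extend the comparison from jet degree zero to jet degree $j$, where Zhu's algebra is replaced by the $j$-th level of a universal module; these levels are closely related to the bimodules of Dong and Jiang \cite{DJ}. The jet degree two part of any arc algebra is built from its jet degree one part. For a classically free $V$ the second levels of the simple modules therefore cannot be too small compared with the first levels, and $R_V$ drops out of the resulting inequality.

Our results are negative ones. The boundary models of type A are the vertex algebras of Argyres--Douglas theories, and their vacuum characters are conjectured to be Hilbert series of arc spaces \cite{KLS}. We make no claim about classical freeness on the boundary, and we do not list the exceptions in Theorem~\ref{thm:B}.

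Section~\ref{sec:prelim} sets up arc algebras and filtrations. Section~\ref{sec:levels} proves Theorem~\ref{thm:C}. Section~\ref{sec:minimal} expresses the defect of a minimal model through the affine Dynkin diagram, and Sections~\ref{sec:classical} and~\ref{sec:exceptional} determine its sign. Section~\ref{sec:slices} passes to other nilpotent elements, and Section~\ref{sec:discussion} lists what remains open.

\section{Arc algebras and filtrations}\label{sec:prelim}

All vector spaces are over $\C$, and $[t^n]$ extracts the coefficient of $t^n$.

\subsection{Arcs and second jets}

Let $S=\C[u_a]$ be a polynomial ring whose variables have positive integer degrees $d_a$, with finitely many variables of each degree. Its arc algebra is $A=\C[u_{a,n}:n\ge0]$, with $u_{a,0}=u_a$. Put $u_a(t)=\sum_nu_{a,n}t^n$, and let $\partial$ be the derivation with $\partial u_{a,n}=(n+1)u_{a,n+1}$. The variable $u_{a,n}$ has \emph{intrinsic degree} $d_a$ and \emph{jet degree} $n$. We write $A^{(d)}$ for the part of intrinsic degree $d$ and $A_j$ for the part of jet degree $j$, and likewise for bigraded ideals and quotients.

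For $F\in S$ put $F_n=[t^n]F(u(t))=\partial^nF/n!$. If $\fa\subset S$ is a homogeneous ideal, let $[\fa]\subset A$ be the ideal generated by all $F_n$ with $F\in\fa$. The arc algebra of $R=S/\fa$ is $J_\infty R=A/[\fa]$.

\begin{lemma}\label{lem:secondjets}
Let $\Omega_R$ be the module of K\"ahler differentials of $R$. Then $(J_\infty R)_1\cong\Omega_R$ as $R$-modules, and as vector spaces
\[
(J_\infty R)_2\cong\Omega_R\oplus\Sym^2_R\Omega_R .
\]
\end{lemma}

\begin{proof}
We have $A_1=\Omega_S$ and $[\fa]_1=\fa A_1+S\,\partial\fa$, which gives the first claim. The span $A_1A_1$ of products is $\Sym^2_SA_1$. For $g\in S$ one has $\partial(g\,u_{a,1})\equiv2g\,u_{a,2}$ modulo $A_1A_1$. Hence $\partial$ is injective on $A_1$, and
\[
A_2=\partial A_1\oplus A_1A_1 .
\]
The space $[\fa]_2=\fa A_2+(\partial\fa)A_1+S\,\partial^2\fa$ contains $\partial[\fa]_1\oplus[\fa]_1A_1$. The reverse inclusion follows from
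\[
F\,\partial\omega=\partial(F\omega)-(\partial F)\,\omega,\qquad g\,\partial^2F=\partial(g\,\partial F)-(\partial F)(\partial g),
\]
for $F\in\fa$, $g\in S$, and $\omega\in A_1$. So the ideal respects the decomposition of $A_2$, and the two quotients are $\Omega_R$ and $\Sym^2_R\Omega_R$.
\end{proof}

\subsection{A free cover and a universal module}

Let $V$ be a vertex operator algebra of CFT type, so that $V=\bigoplus_{\Delta\ge0}V_\Delta$ with $V_0=\C\mathbf 1$. A \emph{graded module} is a module $M=\bigoplus_{j\ge0}M(j)$ in which the mode $v_{(n)}$ of a vector of weight $\Delta$ changes the level $j$ by $\Delta-n-1$. We call $V$ \emph{rational} if every graded module is a direct sum of simple graded submodules. In that case $\Irr V$ is finite and all levels of simple modules are finite-dimensional \cite{DLM98}.

Choose homogeneous vectors $u^a$, of weights $d_a>0$, that form a basis of a complement to $\C\mathbf 1\oplus L_{-1}V$ in $V$. Since $L_{-1}$ is injective in positive weight, the Lie algebra of modes
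\[
\mathcal L=V[t^{\pm1}]\big/(L_{-1}+\partial_t)V[t^{\pm1}]
\]
has a basis consisting of the central element $\mathbf 1_{(-1)}$ and the $u^a_{(n)}$ with $n\in\Z$. Let $\mathcal U=U(\mathcal L)/(\mathbf 1_{(-1)}-1)$, and define
\[
\tV=\mathcal U\Big/\sum_{a,\;n\ge0}\mathcal U\,u^a_{(n)},\qquad\qquad P=\mathcal U\Big/\sum_{a,\;n\ge d_a}\mathcal U\,u^a_{(n)} .
\]
Then $\tV$ is a graded vertex algebra, and every restricted $\mathcal U$-module is a $\tV$-module \cite{DLM02}. We write $\partial$ for its translation operator and $L_0$ for its grading operator. There is a surjection $\tV\to V$, whose kernel $I$ is a graded ideal. The $\tV$-module $P$ is graded by level and is generated by the class $\xi\in P(0)$ of $1$.

Let $E_d\,\mathcal U$ be the span of the products $u^{a_1}_{(n_1)}\cdots u^{a_s}_{(n_s)}$ with $\sum_id_{a_i}\le d$. We give $\tV$ and $P$, and their subspaces and quotients, the induced filtrations. The class of $v\in E_d$ in $E_d/E_{d-1}$ is its \emph{symbol in degree $d$}; it may be zero. A bracket $[u^a_{(m)},u^b_{(n)}]$ is a combination of modes of vectors of weight less than $d_a+d_b$. By the Poincar\'e--Birkhoff--Witt theorem, $\gr\mathcal U$ is therefore the polynomial ring on the modes, and
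\begin{equation}\label{eq:PBW}
\gr\tV\cong A\ \ \text{via}\ \ u^a_{(-n-1)}\mapsto u_{a,n},\qquad\qquad \gr P\cong A\ \ \text{via}\ \ u^a_{(d_a-n-1)}\mapsto u_{a,n}.
\end{equation}
In both cases the filtration degree becomes the intrinsic degree. The weight in $\tV$ becomes the sum of the intrinsic and jet degrees, and the level in $P$ becomes the jet degree.

\begin{lemma}\label{lem:symbols}
Let $M=\tV$ and $U_a(z)=u_a(z)$, or let $M=P$ and $U_a(z)=z^{-d_a}u_a(z)$. Suppose that $v\in E_d\tV$ has symbol $g\in A^{(d)}$. Then the modes of $v$ map $E_eM$ to $E_{d+e}M$, and $Y(v,z)$ acts on $\gr M$ as multiplication by the series obtained from $g$ by substituting $[t^n]U_a(z+t)$ for $u_{a,n}$.
\end{lemma}

\begin{proof}
For $v=u^a$ this is \eqref{eq:PBW}, because the modes that annihilate the generator of $M$ act as zero on $\gr M$. The field of a monomial $v$ is a normally ordered product of derivatives of the fields $Y(u^a,z)$. On a given vector each of its modes is a finite sum of products of modes, and these commute on $\gr M$.
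\end{proof}

The filtration induced on $V$ is Li's standard increasing filtration \cite{Li04}. It is related to Li's decreasing filtration by $E_dV\cap V_\Delta=F^{\Delta-d}V\cap V_\Delta$ \cite[Proposition~2.6.1]{A12}. Thus $\gr^FV=A/\gr I$, where $\gr I$ is a bigraded differential ideal, and
\begin{equation}\label{eq:RV}
R_V=S/\fa,\qquad \fa=S\cap\gr I .
\end{equation}
In these terms, $V$ is classically free if and only if $\gr I=[\fa]$.

\section{Levels of modules and the second jet obstruction}\label{sec:levels}

\begin{theorem}\label{thm:obstruction}
Let $V$ be a rational, classically free vertex operator algebra of CFT type.
\begin{enumerate}[label=(\arabic*)]
\item For every $j\ge0$,
\[
\dim(J_\infty R_V)_j=\sum_{M\in\Irr V}\dim M(0)\,\dim M(j).
\]
\item If $\dim M(0)=1$ for every $M\in\Irr V$, then $\delta(V)\le0$.
\end{enumerate}
\end{theorem}

The case $j=0$ of part (1) is due to Song and Zeng \cite{SZ}. We first compute the leading terms of the relations that $I$ imposes on $P$. We then show that, for a classically free $V$, cancellations among them produce no further leading terms.

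\subsection{The level maps}

Define a linear map $\rho_j:\tV\to P(j)$ by
\[
\rho_j(v)=v_{(\Delta-j-1)}\,\xi\qquad\text{for $v$ of weight $\Delta$}.
\]
To describe it on symbols we need two operators on $A$. The first is the algebra automorphism $\kappa$ given by
\[
\kappa\big(u_a(t)\big)=(1+t)^{-d_a}u_a(t).
\]
For homogeneous $F\in S$ it sends $F(u(t))$ to $(1+t)^{-\deg F}F(u(t))$. Hence it maps $[\fa]^{(d)}$ onto itself. The second is the linear map $\tau_j:A\to A_j$ taking $g$ to the jet degree $j$ component of $e^\partial g$. Thus for $g\in A_i$ one has $\tau_j(g)=\partial^{j-i}g/(j-i)!$ if $i\le j$, and $\tau_j(g)=0$ if $i>j$. The map $\tau_j$ is the identity on $A_j$, and $\tau_j[\fa]=[\fa]_j$.

\begin{lemma}\label{lem:rho}
If $v\in E_d\tV$ has symbol $g$, then $\rho_j(v)$ lies in $E_dP$ and has symbol $\tau_j\kappa(g)$ in degree $d$.
\end{lemma}

\begin{proof}
The vector $\rho_j(v)$ is the level $j$ component of the formal sum $Y(v,1)\xi$. By Lemma~\ref{lem:symbols}, the symbol of this sum is obtained from $g$ by the substitution $u_a(t)\mapsto(1+t)^{-d_a}u_a(1+t)$. This substitution is $e^\partial\kappa$.
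\end{proof}

The following elements of $\ker\rho_j$ are of the kind used to define Zhu's algebra and its bimodules \cite{Zhu,DJ}. For $v$ of weight $\Delta$ put
\[
v\circ_nv'=[t^n]\,(1+t)^\Delta\,Y(v,t)v'=\sum_{i\ge0}\binom\Delta i\,v_{(i-n-1)}v' .
\]

\begin{lemma}\label{lem:kernel}
The map $\rho_j$ vanishes on $(\partial+L_0-j)\tV$, and on $v\circ_nv'$ whenever $n>j$.
\end{lemma}

\begin{proof}
If $v$ has weight $\Delta$, then $(\partial v)_{(\Delta-j)}=(j-\Delta)v_{(\Delta-j-1)}$, which is the first claim. For the second we may assume that $v'$ has weight $\Delta'$. Put $l=-n-1$ and $m=\Delta'+n-j-1$. The Borcherds identity gives
\begin{align*}
\rho_j(v\circ_nv')&=\sum_{i\ge0}\binom\Delta i\big(v_{(l+i)}v'\big)_{(\Delta+m-i)}\,\xi\\
&=\sum_{i\ge0}(-1)^i\binom li\Big(v_{(\Delta+l-i)}v'_{(m+i)}-(-1)^l\,v'_{(l+m-i)}v_{(\Delta+i)}\Big)\xi .
\end{align*}
The mode $v'_{(m+i)}$ changes the level by $j-n-i<0$, and $v_{(\Delta+i)}$ changes it by $-i-1<0$. Both annihilate $\xi$.
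\end{proof}

\subsection{Leading terms of the relations}

\begin{proposition}\label{prop:strict}
If $V$ is classically free, then $\gr\rho_j(I)=[\fa]_j$ inside $\gr P(j)=A_j$.
\end{proposition}

\begin{proof}
By hypothesis $\gr I=[\fa]$. Lemma~\ref{lem:rho} gives $\gr\rho_j(I)\supseteq\tau_j\kappa[\fa]=[\fa]_j$. For the other inclusion, fix $d$. Let $T\subseteq[\fa]^{(d)}$ be the image under $\kappa$ of the space of degree $d$ symbols of elements of $E_dI\cap\ker\rho_j$. By Lemma~\ref{lem:rho}, $\tau_j(T)=0$. We claim that
\begin{equation}\label{eq:T}
T=[\fa]^{(d)}\cap\ker\tau_j .
\end{equation}

Let $\mathsf d$ and $\mathsf j$ be the derivations of $A$ that measure intrinsic and jet degree. The operator $L_0$ induces $\mathsf d+\mathsf j$ on $\gr\tV$. Moreover,
\[
\kappa\circ(\partial+\mathsf d+\mathsf j)=(\partial+\mathsf j)\circ\kappa ,
\]
since both sides are derivations along $\kappa$ that send $u_a(t)$ to $(1+t)^{1-d_a}u_a'(t)$. The first part of Lemma~\ref{lem:kernel} therefore gives
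\begin{equation}\label{eq:shift}
\partial g+(i-j)\,g\in T\qquad\text{for all }g\in[\fa]^{(d)}_i .
\end{equation}

Next, $[\fa]^{(d)}$ is spanned by products $F_{n_0}u_{a_1,n_1}\cdots u_{a_s,n_s}$ with $F\in\fa$ homogeneous of positive degree. We show that such a product lies in $T$ as soon as one of the indices $n_0,\dots,n_s$ exceeds $j$. Write it as $K_n\,g$ with $n>j$, where $K$ is either $F$ or one of the variables $u_a$. Choose $v\in\tV$ of weight $\deg K$ with symbol $K$, and choose $v'\in E_{d-\deg K}\tV$ with symbol $\kappa^{-1}(g)$. In the first case we can take $v\in I$. In the second case $g\in[\fa]$, and we can take $v'\in I$. Either way $v\circ_nv'$ lies in $E_dI$, and it lies in $\ker\rho_j$ by Lemma~\ref{lem:kernel}. By Lemma~\ref{lem:symbols} its symbol is
\[
\Big([t^n](1+t)^{\deg K}K(u(t))\Big)\,\kappa^{-1}(g)=\kappa^{-1}(K_n\,g).
\]
Hence $K_n\,g\in T$. Each of the spanning products has at most $d$ factors, so
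\begin{equation}\label{eq:high}
[\fa]^{(d)}_i\subseteq T\qquad\text{for }i>dj .
\end{equation}

By \eqref{eq:shift}, an element $g\in[\fa]^{(d)}_i$ with $i\ne j$ is congruent modulo $T$ to a multiple of $\partial g$. If $i<j$, iteration carries it into jet degree $j$. If $i>j$, iteration carries it into the range \eqref{eq:high}, so $g\in T$. Thus $[\fa]^{(d)}=[\fa]^{(d)}_j+T$. Since $\tau_j$ is the identity on the first summand and zero on the second, \eqref{eq:T} follows.

Now let $0\ne y\in\rho_j(I)$. Write $y=\rho_j(v)$ with $v\in E_dI$ and $d$ as small as possible, and let $g\in[\fa]^{(d)}$ be the symbol of $v$. If $\tau_j\kappa(g)$ were zero, then by \eqref{eq:T} some element of $E_dI\cap\ker\rho_j$ would have symbol $g$, and subtracting it from $v$ would lower $d$. So $\tau_j\kappa(g)$ is nonzero. It is then the leading term of $y$, and it lies in $[\fa]_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:obstruction}}

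For $v,v'\in\tV$, every vector $v_{(m)}v'_{(n)}\xi$ is a finite linear combination of vectors $(v_{(i)}v')_{(l)}\xi$ \cite[Proposition~4.5.7]{LL}. It follows that $P=\bigoplus_j\rho_j(\tV)$, that $\bigoplus_j\rho_j(I)$ is a submodule, and that the modes of elements of $I$ map $P$ into this submodule. The quotient
\[
Q=P\Big/\bigoplus_j\rho_j(I)
\]
is therefore a graded $V$-module. By Proposition~\ref{prop:strict},
\begin{equation}\label{eq:grQ}
\gr Q(j)=(J_\infty R_V)_j .
\end{equation}

If $M$ is a graded $V$-module, every vector of $M(0)$ is the image of $\xi$ under a unique graded homomorphism $Q\to M$. Since $V$ is rational and $\xi$ generates $Q$, the module $Q$ is a finite direct sum of simple graded modules, each with nonzero level zero. Schur's lemma gives
\begin{equation}\label{eq:Q}
Q\cong\bigoplus_{M\in\Irr V}M^{\oplus\dim M(0)} .
\end{equation}
Equations \eqref{eq:grQ} and \eqref{eq:Q} prove part (1).

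Suppose now that every $M(0)$ is one-dimensional. Then the algebra of graded endomorphisms of $Q$ is $Z=\C^{\Irr V}$, which is commutative. The zero mode $u^a_{(d_a-1)}$ normalizes the span of the modes that lower the level. Right multiplication by it is thus an endomorphism of $P$, and it descends to an element $\zeta_a\in Z$. This endomorphism raises the filtration by at most $d_a$ and acts on $\gr Q$ as multiplication by $u_a$. Letting $u_a$ act by $\zeta_a$ makes $Q(1)$ a filtered $S$-module. By \eqref{eq:grQ} and Lemma~\ref{lem:secondjets}, its associated graded module is $\Omega=\Omega_{R_V}$.

The module $\Sym^2_SQ(1)$ inherits a filtration, and its associated graded module is a quotient of $\Sym^2_S\Omega=\Sym^2_{R_V}\Omega$. On the other hand, $\Sym^2_SQ(1)$ maps onto $\Sym^2_ZQ(1)=\bigoplus_M\Sym^2M(1)$. Hence
\[
\dim\Omega=\sum_M\dim M(1),\qquad \dim\Sym^2_{R_V}\Omega\ge\sum_M\dim\Sym^2M(1).
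\]
By part (1) and Lemma~\ref{lem:secondjets}, the two left sides add up to $\sum_M\dim M(2)$. This is the inequality $\delta(V)\le0$.\qed

\section{The defect of a minimal model}\label{sec:minimal}

\subsection{Simple modules and characters}

Let $\g$ have rank $r$. Number the nodes of its untwisted affine Dynkin diagram by $0,\dots,r$, and let $a_i$ and $a_i^\vee$ be the marks and comarks, so that $a_0=a_0^\vee=1$, $\sum a_i=h$, and $\sum a_i^\vee=h^\vee$. By an \emph{edge} we mean an unordered pair of adjacent nodes, counted once whatever the bond between them. For $p,q$ as in \eqref{eq:pq}, put
\[
\Lambda_p=\Big\{\lambda\in\Z_{>0}^{r+1}:\sum_ia_i^\vee\lambda_i=p\Big\},\qquad \Lambda'_q=\Big\{\mu\in\Z_{>0}^{r+1}:\sum_ia_i\mu_i=q\Big\}.
\]
We identify $\lambda$ with the affine weight whose Dynkin labels are the $\lambda_i$. For $w$ in the affine Weyl group $\widehat W$, write $\lambda-w\lambda=\sum_i\gamma_i(w)\,\alpha_i$. Let $\Gamma$ be the group of diagram automorphisms given by the elements of length zero in the extended affine Weyl group.

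We use the following facts \cite{FKW,A07,A15}. The vertex operator algebra $\W_\g(p,q)$ is rational and of CFT type. Its simple modules $M_{\lambda,\mu}$ are indexed by the orbits of the diagonal action of $\Gamma$ on $\Lambda_p\times\Lambda'_q$, and
\begin{equation}\label{eq:character}
\sum_{j\ge0}\dim M_{\lambda,\mu}(j)\,x^j=\prod_{n\ge1}(1-x^n)^{-r}\sum_{w\in\widehat W}\det(w)\,x^{\sum_i\gamma_i(w)\mu_i}.
\end{equation}
The exponent is usually written as $\big(|q\,\overline{w\lambda}-p\bar\mu|^2-|q\bar\lambda-p\bar\mu|^2\big)/2pq$, where bars denote finite parts and $\bar\mu$ is the coweight with labels $\mu_1,\dots,\mu_r$. The two forms agree because $|\overline{w\lambda}|^2-|\bar\lambda|^2=2p\,\gamma_0(w)$. In particular $\dim M_{\lambda,\mu}(0)=1$, so Theorem~\ref{thm:obstruction} applies.

The action of $\Gamma$ on pairs is free. Indeed, inspection of the diagrams shows that each node fixed by an element of $\Gamma$ of prime order $\pi$ has mark divisible by $\pi$. If such an element fixes $\mu$, then $\pi\mid q$. For simply laced $\g$, fixing $\lambda$ likewise gives $\pi\mid p$. In types B and C one has $\pi=\nu=2$, and in types $F_4$ and $G_2$ the group is trivial. A fixed pair would thus contradict $\gcd(q,\nu p)=1$.

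\subsection{The first two levels}

For a pair $(\lambda,\mu)$, let $n_1$ and $n_2$ be the numbers of nodes with $\lambda_i\mu_i=1$ and $\lambda_i\mu_i=2$. Let $e$ be the number of edges both of whose nodes have $\lambda_i\mu_i=1$.

\begin{lemma}\label{lem:local}
The module $M_{\lambda,\mu}$ contributes $e+n_2-n_1$ to the defect.
\end{lemma}

\begin{proof}
Since $\lambda$ is strictly dominant, $\sum_i\gamma_i(w)$ is at least the length of $w$. Modulo $x^3$, only elements of length at most two therefore contribute to \eqref{eq:character}. The simple reflection $s_i$ has exponent $\lambda_i\mu_i$. For $i\ne j$ the product $s_is_j$ has exponent $\lambda_j\mu_j+(\lambda_i-a_{ij}\lambda_j)\mu_i$, where $(a_{ij})$ is the Cartan matrix. This equals two only if $i$ and $j$ are not adjacent and all four labels are one, and then $s_is_j=s_js_i$. So the sum over $\widehat W$ is congruent to
\[
1-n_1x+\Big(\binom{n_1}2-e-n_2\Big)x^2\equiv(1-x)^{n_1}(1-x^2)^{e+n_2}\pmod{x^3}.
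\]
It follows that $\dim M_{\lambda,\mu}(1)=r-n_1$ and
\[
\dim M_{\lambda,\mu}(2)=\dim\Sym^2M_{\lambda,\mu}(1)+r-e-n_2 .
\]
Substituting into \eqref{eq:defect} gives the claim.
\end{proof}

\subsection{A generating function}

Put $\ell=p-h^\vee$ and $\ell'=q-h$, so that the boundary models are those with $\ell\ell'=0$. Define
\[
b_i=1-s^{a_i^\vee},\qquad c_i=1-t^{a_i},\qquad z_i=b_ic_i,\qquad \Phi(s)=\prod_ib_i^{-1},\qquad \Psi(t)=\prod_ic_i^{-1},
\]
and
\[
\Theta=\sum_iz_i^2-\sum_{\text{edges }\{i,j\}}z_iz_j .
\]
Finally, let
\begin{equation}\label{eq:xy}
x_i=\#\{\lambda\in\Lambda_p:\lambda_i=2\}=[s^\ell]\,s^{a_i^\vee}b_i\Phi,\qquad y_i=\#\{\mu\in\Lambda_q':\mu_i=2\}=[t^{\ell'}]\,t^{a_i}c_i\Psi .
\end{equation}

\begin{proposition}\label{prop:defect}
The defect of $\W_\g(p,q)$ is given by
\begin{equation}\label{eq:master}
|\Gamma|\,\delta=\sum_{i=0}^rx_iy_i-\varepsilon,\qquad \varepsilon=[s^\ell t^{\ell'}]\,\Phi(s)\Psi(t)\,\Theta .
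\end{equation}
\end{proposition}

\begin{proof}
Since $\Gamma$ acts freely, $|\Gamma|\delta$ is the sum of $e+n_2-n_1$ over all pairs $(\lambda,\mu)$. The number of pairs is $[s^\ell t^{\ell'}]\Phi\Psi$. Imposing $\lambda_i=1$ multiplies $\Phi$ by $b_i$, and imposing $\lambda_i=2$ multiplies it by $b_i(1-b_i)$. The same holds for $\mu$, $\Psi$, and $c_i$. The required sum is thus the coefficient of $s^\ell t^{\ell'}$ in
\[
\Phi\Psi\Big(\sum_{\text{edges}}z_iz_j+\sum_iz_i\,(2-b_i-c_i)-\sum_iz_i\Big).
\]
Now use $1-b_i-c_i=(1-b_i)(1-c_i)-z_i$.
\end{proof}

\section{The classical types}\label{sec:classical}

\begin{theorem}\label{thm:classical}
Let $\g$ be of type A, B, C, or D. Then $\delta(\W_\g(p,q))$ is zero for the boundary models and positive for all the others.
\end{theorem}

Together with Theorem~\ref{thm:obstruction} this proves Theorem~\ref{thm:A}. Every product $x_iy_i$ is nonnegative, and all of them vanish on the boundary. Off the boundary the term $x_0y_0$ is positive in the cases below, so the task is to control $\varepsilon$. Outside type A this uses the parity condition contained in $\gcd(q,\nu p)=1$. Table~\ref{tab:marks} lists the data. Coefficients with negative index are zero throughout.

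\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}lllcc@{}}
\toprule
Type & Comarks $a_i^\vee$ & Marks $a_i$ & $h^\vee$ & $h$\\\midrule
$A_{N-1}$, $N\ge2$ & $1,\dots,1$ & $1,\dots,1$ & $N$ & $N$\\
$B_r$, $r\ge3$ & $1,1,2,\dots,2,1$ & $1,1,2,\dots,2,2$ & $2r-1$ & $2r$\\
$C_r$, $r\ge2$ & $1,\dots,1$ & $1,2,\dots,2,1$ & $r+1$ & $2r$\\
$D_r$, $r\ge4$ & $1,1,2,\dots,2,1,1$ & $1,1,2,\dots,2,1,1$ & $2r-2$ & $2r-2$\\\bottomrule
\end{tabular}
\medskip
\caption{Marks and comarks of the classical affine diagrams.}
\label{tab:marks}
\end{table}

In each case we write $z=z_0=(1-s)(1-t)$.

\subsection{Type A}

All $z_i$ equal $z$. For $N\ge3$ the diagram is a cycle, so $\Theta=0$. For $N=2$ one has $\Phi\Psi\Theta=1$, and $(\ell,\ell')\ne(0,0)$ by coprimality. In both cases $\varepsilon=0$, so the defect vanishes on the boundary. If $p>N$, then $x_i=\binom{p-3}{N-2}$, the number of compositions of $p-2$ into $N-1$ parts, and similarly for $y_i$. Since $|\Gamma|=N$, we obtain \eqref{eq:typeA}, which is positive.

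For example, $\W_{\mathfrak{sl}_3}(4,5)$ is the three-state Potts algebra. Among its six simple modules, the pair $(\dim M(1),\dim M(2))$ takes the values $(0,1)$ and $(2,2)$ once each and the value $(1,2)$ four times. These contribute $-1$, $3$, and $0$, so $\delta=2$, in agreement with \eqref{eq:typeA}.

\subsection{Type C}

The diagram is a path. Its two ends have $z_i=z$, and its $r-1$ inner nodes have $z_i=z(1+t)$. Hence
\[
\Theta=z^2\big(2-2(1+t)+(1+t)^2\big)=z^2(1+t^2),\qquad \Phi\Psi\Theta=\frac{1+t^2}{(1-s)^{r-1}(1-t^2)^{r-1}} .
\]
This series is even in $t$. Since $q$ is odd and $h$ is even, $\ell'$ is odd, and so $\varepsilon=0$. The defect therefore vanishes for $\ell=0$. For $\ell\ge1$ it is positive, because
\[
x_0=[s^{\ell-1}](1-s)^{-r}>0,\qquad y_0=[t^{\ell'-1}](1-t)^{-1}(1-t^2)^{1-r}>0 .
\]

\subsection{Type B}

The nodes $2,\dots,r-1$ form a path and have $z_i=z(1+s)(1+t)$. The nodes $0$ and $1$ are attached to node $2$ and have $z_i=z$. The node $r$ is attached to node $r-1$ and has $z_r=z(1+t)$. Hence
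\[
\Theta=z^2\Big(2-2(1+s)(1+t)+(1+s+s^2)(1+t)^2\Big).
\]
The part of the bracket that is odd in $t$ is $2s^2t$. Write
\[
(1-s)^2\Phi=\frac1{(1-s)(1-s^2)^{r-2}}=\sum_if_is^i,\qquad (1-t)^2\Psi=\frac1{(1-t^2)^{r-1}}=\sum_ig_it^i .
\]
The second series is even and $\ell'$ is again odd, so
\[
\varepsilon=2f_{\ell-2}\,g_{\ell'-1},\qquad g_{\ell'-1}>0 .
\]
For $\ell=0$ this is zero, and so is the defect. For $\ell\ge1$, equation \eqref{eq:xy} and the positivity of the $f_i$ give
\[
x_0=x_1=f_0+\dots+f_{\ell-1}>f_{\ell-2},\qquad y_0=y_1=g_0+\dots+g_{\ell'-1}\ge g_{\ell'-1}.
\]
Thus $x_0y_0+x_1y_1>\varepsilon$, and the defect is positive.

\subsection{Type D}

The four leaves have $z_i=z$. The $r-3$ remaining nodes form a path and have $z_i=z(1+s)(1+t)$. Hence
\[
\Theta=z^2\big(2-(1+s)(1+t)\big)^2=z^2\big((1-t)-s(1+t)\big)^2 .
\]
With $f(s)=(1-s)^{-2}(1-s^2)^{3-r}=\sum_if_is^i$ this gives
\[
\Phi\Psi\Theta=f(s)f(t)\Big((1-t)^2-2s(1-t^2)+s^2(1+t)^2\Big).
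\]
The sequence $f_0,f_1,\dots$ is positive and nondecreasing. Since $h$ is even and $p,q$ are coprime, at least one of $\ell,\ell'$ is odd. Formula \eqref{eq:master} is symmetric in this type, so we may assume that $\ell$ is odd. The series $(1-s)^2f(s)$ is even, so $2f_{\ell-1}=f_\ell+f_{\ell-2}$. The coefficient of $s^\ell$ in $\Phi\Psi\Theta$ is therefore
\[
2t\,f(t)\big((1+t)f_{\ell-2}-(1-t)f_\ell\big),
\]
and
\[
\varepsilon=2f_{\ell-2}\,(f_{\ell'-1}+f_{\ell'-2})-2f_\ell\,(f_{\ell'-1}-f_{\ell'-2})\le2f_{\ell-2}\,(f_{\ell'-1}+f_{\ell'-2}).
\]
For $\ell'=0$ we get $\varepsilon=0$, and the defect vanishes. For $\ell'\ge1$, each of the four leaves has
\[
x_i=f_0+\dots+f_{\ell-1}>f_{\ell-2},\qquad y_i=f_0+\dots+f_{\ell'-1}\ge f_{\ell'-1}+f_{\ell'-2}>0 .
\]
Their contribution to \eqref{eq:master} exceeds $\varepsilon$. This completes the proof of Theorem~\ref{thm:classical}.

\section{The exceptional types}\label{sec:exceptional}

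\begin{theorem}\label{thm:exceptional}
Let $\g$ be of exceptional type. There is a constant $B$ such that $\delta(\W_\g(p,q))>0$ whenever $\ell,\ell'\ge1$ and $\max(\ell,\ell')\ge B$.
\end{theorem}

\begin{proof}
In each of the five exceptional diagrams, any $r$ of the $r+1$ comarks have greatest common divisor one, and the same is true of the marks. Hence $\Phi$ and $\Psi$ have a pole of order $r+1$ at $1$, and poles of order at most $r-1$ at the other roots of unity.

It follows that, for all $i$ and $j$, the functions $b_ib_j\Phi$ and $c_ic_j\Psi$ have poles only at roots of unity, of order at most $r-1$. So there is a constant $C$ with
\begin{equation}\label{eq:epsbound}
|\varepsilon|\le C\,(\ell\ell')^{r-2}\qquad\text{for all }\ell,\ell'\ge1 .
\end{equation}
The function $b_i\Phi$ has a pole of order $r$ at $1$ and poles of smaller order elsewhere. As a function of $\ell$, the number $x_i$ is thus asymptotic to a positive multiple of $\ell^{r-1}$. The same holds for $y_i$ as a function of $\ell'$.

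Moreover $\sum_ix_i>0$ for every $\ell\ge1$. For $\ell=1$, take $\lambda_0=2$ and all other labels equal to one. For $\ell\ge2$, choose a node $i\ne0$ with $a_i^\vee\le2$, and take $\lambda_i=2$, $\lambda_0=1+\ell-a_i^\vee$, and all other labels equal to one. There is also a node $i\ne0$ with $a_i\le2$, so $\sum_iy_i>0$ for every $\ell'\ge1$.

Consequently there is a constant $c>0$ such that $\sum_ix_i\ge c\,\ell^{r-1}$ for all $\ell\ge1$, and $y_i\ge c\,(\ell')^{r-1}$ for all $i$ and all large $\ell'$. For large $\ell'$ and every $\ell\ge1$ we obtain
\[
\sum_ix_iy_i\ge c^2(\ell\ell')^{r-1}>C\,(\ell\ell')^{r-2}\ge\varepsilon .
\]
The same argument applies with the roles of $\ell$ and $\ell'$ exchanged.
\end{proof}

Theorem~\ref{thm:B} follows from this and Theorem~\ref{thm:obstruction}.

\begin{remark}\label{rem:G2}
Take $\g=G_2$ and $(p,q)=(5,7)$, so that $\ell=\ell'=1$. The vacuum module has $\lambda=\mu=(2,1,1)$, and by \eqref{eq:character} its character begins $1+x^2+x^3+x^4$. The Virasoro subalgebra therefore has a relation in weight four, so it is $\Vir_{2,5}$. The only other simple $\Vir_{2,5}$-module has weight $-1/5$, and hence $\W_{G_2}(5,7)=\Vir_{2,5}$. This algebra is classically free \cite{EH}. The statement of Theorem~\ref{thm:A} thus fails in type $G_2$.
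\end{remark}

\section{Slodowy slices and affine vertex algebras}\label{sec:slices}

Let $k=-h^\vee+p/q$ with $p,q$ as in \eqref{eq:pq}, and put $L=L_k(\g)$. For a regular nilpotent $f_{\rm reg}$ one has $H_{f_{\rm reg}}(L)=\W_\g(p,q)$ \cite{A07}, while $H_0(L)=L$. Theorem~\ref{thm:D} follows from Theorem~\ref{thm:A} and the next statement. Its proof follows the argument used for $\mathfrak{sl}_n$ by Arakawa and Dai \cite[Sections~4 and~5]{AD2}.

\begin{proposition}\label{prop:slices}
If $H_f(L)$ is classically free for some nilpotent $f\in\g$, then $\W_\g(p,q)$ is classically free.
\end{proposition}

\begin{proof}
Identify $\g$ with $\g^*$, and let $G$ be the adjoint group. Put $X=\Spec R_L\subseteq\g$ and $Y=\Spec\gr^FL$. The map \eqref{eq:canonical} defines a closed immersion
\[
\iota:Y\longrightarrow J_\infty X
\]
of $J_\infty G$-stable closed subschemes of $J_\infty\g$. Let $\mathcal S_f$ be the Slodowy slice through $f$. By Arakawa \cite[Theorem~4.5.9 and Corollary~4.5.10]{A15var}, there are identifications
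\[
\Spec R_{H_f(L)}=X\times_\g\mathcal S_f,\qquad \Spec\gr^FH_f(L)=Y\times_{J_\infty\g}J_\infty\mathcal S_f,
\]
compatible with the conformal gradings, whose components are finite-dimensional. Arc spaces commute with fiber products. Hence $H_f(L)$ is classically free exactly when $\iota$ becomes an isomorphism over $J_\infty\mathcal S_f$.

Suppose that it does. The action map $G\times\mathcal S_f\to\g$ is smooth \cite{Slodowy}, so its image $O$ is open. The induced map $J_\infty G\times J_\infty\mathcal S_f\to J_\infty O$ is faithfully flat, as it is for any smooth surjection \cite[Lemma~5.1]{AD2}. By equivariance, the pullback of $\iota$ along this map is the product of $J_\infty G$ with the restriction of $\iota$ to $J_\infty\mathcal S_f$. It is thus an isomorphism, and so $\iota$ is an isomorphism over $J_\infty O$.

The open set $O$ is $G$-stable and contains $f$, which lies in the closure of the regular nilpotent orbit. Hence $f_{\rm reg}\in O$. At an admissible level $X$ is supported in the nilpotent cone \cite{A15var}, so $X\times_\g\mathcal S_{f_{\rm reg}}$ is supported at the point $f_{\rm reg}$. Its arc space therefore lies in $J_\infty O$. Thus $\iota$ is an isomorphism over $J_\infty\mathcal S_{f_{\rm reg}}$, as required.
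\end{proof}

The proposition holds for every simple $\g$. By Theorem~\ref{thm:B}, the conclusion of Theorem~\ref{thm:D} also holds in the exceptional types for all but finitely many of the levels in question.

\section{Discussion}\label{sec:discussion}

\subsection{The boundary}

In the classical types, the classification of the classically free minimal models is now reduced to the boundary models. The defect gives no information there, since it is zero. If a boundary model is classically free, then Theorem~\ref{thm:obstruction}(1) identifies the Hilbert series of its arc algebra, graded by jet degree alone, with the sum of the normalized characters \eqref{eq:character} of all its simple modules. For the Lee--Yang model this is the sum of the two Rogers--Ramanujan products. We do not prove this identity in higher rank.

\subsection{The exceptional pairs}

Formula \eqref{eq:master} gives the defect of any single minimal model by a finite computation. In the example of Remark~\ref{rem:G2}, the classically free exception is isomorphic to a boundary model of a different Lie algebra. We do not know whether every exception in Theorem~\ref{thm:B} arises in this way.

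\subsection{The missing relations}

Our argument shows that the kernel of \eqref{eq:canonical} is nonzero without producing an element of it. In type A the defect counts the pairs consisting of a simple module and a node with $\lambda_i=\mu_i=2$. For the Ising model there is one such pair, and the kernel is generated as a differential ideal by one element \cite{AEH}. It is natural to ask whether these pairs index relations of the singular support in every rank.

\end{document}
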